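\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\tH}{\widetilde{H}_n}
\newcommand{\tC}{\widetilde{C}_n}
\DeclareMathOperator{\qgr}{qgr}

\begin{document}
\title[A short proof of Lobb's theorem on Gornik's homology]{A short proof of Lobb's theorem on Gornik's perturbation of Khovanov-Rozansky homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lobb proved that the associated graded of Gornik's homology of a knot $K$ is that of the unknot shifted by an even integer $s_n(K)$, and that $s_n$ is a concordance homomorphism. We prove the first statement by taking a class of lowest quantum degree and multiplying it repeatedly by the variable at a marked point. The argument takes place in a single diagram and uses neither cobordism maps nor equivariant homology. Additivity of $s_n$ then follows from the definition of the complex of a crossing.
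\end{abstract}

\maketitle

\section{Introduction and statement of results}

Several knot homologies can be perturbed so that their dimension no longer depends on the knot. The perturbation turns the quantum grading into a filtration, and this filtration carries information about surfaces in the $4$-ball. This note concerns the shape of the filtration for Gornik's perturbation of $sl(n)$ homology. All coefficients are complex, and $n\geq 2$ is fixed.

\subsection{Lee's homology and Rasmussen's invariant}

Lee's perturbation \cite{Lee} of Khovanov homology assigns a $2$-dimensional filtered vector space to a knot $K$. Rasmussen \cite{Ras} proved that the filtration jumps in degrees $s(K)\pm1$ for an even integer $s(K)$, and that $s$ is a concordance homomorphism bounding the smooth slice genus $g_*$ from below. To bound the distance between the two jumps, he compared $K$ with the split union of $K$ and an unknot.

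\subsection{Gornik's homology and Lobb's theorems}

Gornik \cite{G} perturbed the $sl(n)$ complex of Khovanov and Rozansky \cite{KR} to a filtered complex $\tC(D)$. If $D$ is a diagram of a knot $K$, the homology $\tH(K)$ has dimension $n$ and lies in homological degree $0$. Wu \cite{Wu1} showed that it is a knot invariant as a filtered vector space. Put
\[ \tH^{0,j}(K)=\F^j\tH(K)/\F^{j-1}\tH(K), \qquad m(K)=\min\{j:\F^j\tH(K)\neq0\}. \]
The following is one of the slice genus bounds of Lobb and Wu; see \cite[Theorem 1.1]{LL} for this formulation.

\begin{theorem}[Lobb \cite{L1}, Wu \cite{Wu1}]\label{genus}
Every knot $K$ satisfies
\[ |m(K)+n-1|\leq 2(n-1)\,g_*(K). \]
\end{theorem}

In a later paper Lobb determined the whole filtration. These are the two results that we reprove.

\begin{theorem}[Lobb \cite{L2}]\label{main1}
For every knot $K$ there is an even integer $s_n(K)$ with
\[ \sum_{j\in\Z}\dim_\C\tH^{0,j}(K)\,q^j=q^{s_n(K)}\,\frac{q^n-q^{-n}}{q-q^{-1}}. \]
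\end{theorem}

\begin{theorem}[Lobb \cite{L2}]\label{main2}
The invariant $s_n$ defines a homomorphism from the smooth knot concordance group to $2\Z$.
\end{theorem}

Lobb's proof of Theorem \ref{main1} follows Rasmussen's plan. He first converts Gornik's basis into one that is homogeneous modulo $2n$ and finds the degrees of its elements modulo $2n$. He then shows that the highest and lowest jumps are at most $2(n-1)$ apart. This second step uses the $1$-handle maps of \cite{L1}, their filtered degree and their effect on Gornik's basis. The same maps give Theorem \ref{main2}.

There are two other routes. For $n=2$, Khovanov \cite{Kh} observed that equivariant homology modulo torsion is free of rank one over the polynomial ring in the variable at a marked point. One can argue likewise for all $n$, given Krasner's equivariant theory \cite{Kr}, the structure theorem for graded modules over $\C[x]$, and the comparison of the free part with the filtered theory (see \cite{Wu2}). For additivity one can instead use the reduced theories of Lewark and Lobb \cite[Section 2]{LL}, after identifying the reduced invariant with $s_n$.

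\subsection{The new proof}

We work directly in $\tH(K)$. Let $x$ denote multiplication by the variable at a marked point of the diagram. For a non-zero element $v$ of a filtered vector space, let $\qgr(v)$ be the least $j$ with $v\in\F^j$.

\begin{proposition}\label{key}
Let $h\in\tH(K)$ be a non-zero class with $\qgr(h)=m(K)$. Then for $k=0,1,\ldots,n-1$ the class $x^kh$ is non-zero and
\[ \qgr(x^kh)=m(K)+2k. \]
\end{proposition}

The reason is that $\qgr(x^kh)$ lies between $m(K)$ and $m(K)+2k$, and is congruent to the latter modulo $2n$. Apart from a parity check, this is already Theorem \ref{main1}. No change of basis, separate bound on the spread of the jumps, cobordism map or auxiliary homology theory is needed. The proof of additivity also avoids cobordism maps. We use Theorem \ref{genus} only to know that $s_n$ vanishes on slice knots, for which \cite{L2} relies on it too.

The ingredients are not new. The grading modulo $2n$ was pointed out by Gornik \cite[Section 2.1]{G} and applied to this problem by Lobb \cite{L2}, following Rasmussen in the case $n=2$. The action of $x$ is standard, and Lewark and Lobb \cite[Section 2.1]{LL} note that it makes $\tH(K)$ a free $\C[x]/(x^n-1)$-module of rank one. Proposition \ref{key} may be seen as an elementary filtered counterpart of Khovanov's observation. In the proof of additivity, the diagram with one extra crossing comes from \cite[Lemma 3.8]{Ras}, and the two estimates are modelled on those in \cite{L2}.

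\section{Proofs of results}

We first recall the form of Gornik's construction \cite[Section 2]{G}, with the shifts of \cite{KR}. Put marks on the edges of an oriented link diagram $D$, and let $R$ be the polynomial ring with one variable of degree $2$ for each mark. Each resolution $\Gamma$ of $D$ has a $2$-periodic complex $(M(\Gamma),\partial)$ of finitely generated graded free $R$-modules. For Gornik's potential $x^{n+1}-(n+1)x$, the differential $\partial$ is the sum of two homogeneous maps, of degrees $n+1$ and $1-n$.

Let $\Gamma_0$ and $\Gamma_1$ differ at one crossing, where $\Gamma_0$ has the oriented smoothing and $\Gamma_1$ the thick edge. According as the crossing is positive or negative, they are joined by an edge map
\begin{equation}\label{crossing}
M(\Gamma_0)\{1-n\}\longrightarrow M(\Gamma_1)\{-n\}
\quad\text{or}\quad
M(\Gamma_1)\{n\}\longrightarrow M(\Gamma_0)\{n-1\}.
\end{equation}
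Here $\{a\}$ raises degrees by $a$, and the oriented smoothing contributes $0$ to the homological degree. The edge maps are given by the same matrices as in the unperturbed theory, so they are $R$-linear and homogeneous of degree $0$. From now on $M(\Gamma)$ includes the shifts from all crossings.

Let $\F^jM(\Gamma)$ be the sum of the graded pieces of degree at most $j$. The complex $\tC(D)$ is the direct sum of the homologies of the $M(\Gamma)$, with differential the signed sum of the edge maps. Subspaces and quotients always carry the induced filtration. Thus $\tC(D)$ and its homology $\tH(D)$ have filtrations that are exhaustive and bounded below.

Suppose that $D$ has writhe $w$ and that its oriented resolution $O(D)$ has $r$ circles. As a filtered $R$-module, the summand of $\tC^0(D)$ belonging to $O(D)$ is
\begin{equation}\label{oriented}
\C[x_1,\ldots,x_r]/(x_1^n-1,\ldots,x_r^n-1)\,\{(1-n)(w+r)\},
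\end{equation}
where each mark on the $i$th circle acts as $x_i$. Set $\zeta=e^{\pi\sqrt{-1}/n}$, a primitive $2n$th root of unity.

\begin{theorem}[Gornik \cite{G}; see also {\cite[Section 2.1]{LL}}]\label{gornik}
If $D$ is a knot diagram, then the elements
\[ g_p(D)=\prod_{i=1}^r\frac{x_i^n-1}{x_i-\zeta^{2p}},\qquad p=0,1,\ldots,n-1, \]
of \eqref{oriented} are cycles, and their classes form a basis of $\tH(D)$.
\end{theorem}

The variable $x$ at any mark satisfies $xg_p=\zeta^{2p}g_p$, so $x^n=1$ on $\tH(K)$. We need one more operator, which records the grading modulo $2n$.

\begin{lemma}\label{operators}
There is a chain map $T:\tC(D)\to\tC(D)$ such that, for all $j$ and for the variable $x$ at any mark,
\begin{equation}\label{relations}
x\F^j\subseteq\F^{j+2},\qquad (T-\zeta^j)\F^j\subseteq\F^{j-1},\qquad Tx=\zeta^2xT,
\end{equation}
both on $\tC(D)$ and on $\tH(D)$.
\end{lemma}

\begin{proof}
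Let $T$ multiply the degree $j$ part of $M(\Gamma)$ by $\zeta^j$. Then \eqref{relations} holds on $M(\Gamma)$, and it passes to any subspace or quotient on which $x$ and $T$ act. We have $x\partial=\partial x$, and $T\partial=\zeta^{n+1}\partial T$ because $\zeta^{n+1}=\zeta^{1-n}$. So $x$ and $T$ preserve the kernel and image of $\partial$, and hence act on $\tC(D)$. They commute with the edge maps, which are $R$-linear of degree $0$, and hence act on $\tH(D)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Write $m=m(K)$. Since $\F^{m-1}\tH(K)=0$, the relations \eqref{relations} give $Th=\zeta^mh$, and then $T(x^kh)=\zeta^{m+2k}x^kh$. The class $x^kh$ is non-zero because $x^n=1$. Put $j=\qgr(x^kh)$, so that $m\leq j\leq m+2k$. Now
\[ (\zeta^{m+2k}-\zeta^j)\,x^kh=(T-\zeta^j)\,x^kh\in\F^{j-1}\tH(K), \]
whereas $x^kh\notin\F^{j-1}\tH(K)$. Hence $j\equiv m+2k\pmod{2n}$. As $2k<2n$, this forces $j=m+2k$.
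\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{key}, the space $\tH^{0,j}(K)$ is non-zero for the $n$ values $j=m,m+2,\ldots,m+2n-2$. The total dimension is $n$, so the formula holds with
\[ s_n(K)=m(K)+n-1. \]

It remains to check the parity. The element $1$ of \eqref{oriented} lies in the lowest filtration level $e=(1-n)(w+r)$ of that summand, so $T1=\zeta^e1$. Since $T^n$ commutes with the variables, it acts as $(-1)^e$ on \eqref{oriented}, and therefore on $\tH(K)$ by Theorem \ref{gornik}. But $T^nh=(-1)^mh$, so $m\equiv e\pmod 2$. Finally $w+r$ has the parity of the Euler characteristic of the surface given by Seifert's algorithm, which is odd for a knot. Thus $m\equiv n-1\pmod 2$.
\end{proof}

For Theorem \ref{main2} we need two consequences of Proposition \ref{key}. Write $g(D)=g_0(D)$.

\begin{lemma}\label{ends}
The class $h$ generates $\tH(K)$ over $\C[x]$, and
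\[ \qgr([g(D)])=m(K)+2(n-1). \]
\end{lemma}

\begin{proof}
The classes $h,xh,\ldots,x^{n-1}h$ have distinct values of $\qgr$, so they form a basis. The operator $x$ permutes this basis cyclically and fixes $[g(D)]\neq0$. Hence $[g(D)]$ is a non-zero multiple of $h+xh+\cdots+x^{n-1}h$.
\end{proof}

We also use the K\"unneth formula for a split diagram:
\begin{equation}\label{kunneth}
\tH(D_1\sqcup D_2)=\tH(D_1)\otimes\tH(D_2),\qquad \qgr(a\otimes b)=\qgr(a)+\qgr(b).
\end{equation}
Here is the standard reason that it respects filtrations. Let $C$ be a complex of vector spaces with an exhaustive filtration bounded below, with cycles $Z$ and homology $H$. Bases adapted to the filtrations give a filtered section $H\to Z$ and a filtered retraction $C\to Z$. These yield filtered chain maps $H\to C$ and $C\to H$ inducing the identity on homology. Tensoring such maps shows that the K\"unneth isomorphism and its inverse are both filtered. Applying this first to $M(\Gamma\sqcup\Gamma')=M(\Gamma)\otimes M(\Gamma')$ and then to $\tC(D_1)\otimes\tC(D_2)$ gives \eqref{kunneth}.

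\begin{proof}[Proof of Theorem \ref{main2}]
Let $K=K_1\#K_2$, and write $m=m(K)$ and $m_i=m(K_i)$. Draw diagrams $D_1$ and $D_2$ of $K_1$ and $K_2$ side by side. After adding curls if necessary, the rightmost arc of $D_1$ and the leftmost arc of $D_2$ both point upwards. Replace these two parallel arcs by a positive or a negative crossing, and call the result $D_+$ or $D_-$. Both are diagrams of $K$, as one sees by turning $D_2$ over to undo the new crossing.

By \eqref{crossing}, the complex $\tC(D_1\sqcup D_2)\{n-1\}$ is a subcomplex of $\tC(D_-)$, and $\tC(D_1\sqcup D_2)\{1-n\}$ is a quotient complex of $\tC(D_+)$. The inclusion and the projection induce maps
\[ \iota:\tH(D_1)\otimes\tH(D_2)\to\tH(D_-),\qquad \pi:\tH(D_+)\to\tH(D_1)\otimes\tH(D_2), \]
which are $R$-linear and send $\F^j$ into $\F^{j+n-1}$. The diagrams $D_+$, $D_-$ and $D_1\sqcup D_2$ have the same oriented resolution, and on its summand the inclusion and the projection are the identity. Therefore
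\[ \iota\big([g(D_1)]\otimes[g(D_2)]\big)=[g(D_-)],\qquad \pi\big([g(D_+)]\big)=[g(D_1)]\otimes[g(D_2)]. \]

Choose non-zero $h_i\in\tH(D_i)$ with $\qgr(h_i)=m_i$. By Lemma \ref{ends}, $h_1\otimes h_2$ generates the domain of $\iota$ over $R$. Since $\iota\neq0$, we have $\iota(h_1\otimes h_2)\neq0$, and so
\[ m\leq m_1+m_2+(n-1). \]
On the other hand, the formula for $\pi$, together with Lemma \ref{ends} and \eqref{kunneth}, gives
\[ m_1+m_2+4(n-1)\leq m+2(n-1)+(n-1). \]
Thus $m=m_1+m_2+n-1$, which says that $s_n(K)=s_n(K_1)+s_n(K_2)$.

By Theorem \ref{genus}, $s_n$ vanishes on slice knots. Suppose that $J$ and $J'$ are concordant, and let $-J$ be the reversed mirror image of $J$. Then $J\#(-J)$ and $J'\#(-J)$ are slice, so $s_n(J)=-s_n(-J)=s_n(J')$. Hence $s_n$ descends to a homomorphism on the concordance group.
\end{proof}

\end{document}
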